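\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tr}{\mathrm{Tr}}

\title{A characterization of big Lipschitz one sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $E\subset\R$ is $\Lip 1$ if $\Lip f=\mathbf 1_E$ for some continuous function $f$. Buczolich, Hanson, Maga and V\'ertesy proved that $G_\delta$ sets of uniform density type are $\Lip 1$ and asked for a characterization of $\Lip 1$ sets.

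We introduce a covering property, called stable density, and show that $E$ is $\Lip 1$ if and only if it is stably dense. It follows that every strongly one-sided dense $G_\delta$ set is $\Lip 1$, and that an $F_\sigma$ set is $\Lip 1$ exactly when it is weakly dense and $G_\delta$.

The construction also works for functions with more than two values. Among the nonnegative functions which are approximately lower semicontinuous, or finite and upper semicontinuous, we determine those of the form $\Lip f$.

Finally, we show that no pointwise density condition and no coanalytic condition characterizes $\Lip 1$ sets.
\end{abstract}

\section{Introduction}\label{secintro}

For a continuous function $f\colon\R\to\R$ put
\[
M_f(x,r)=\frac{\sup\{|f(y)-f(x)|:|y-x|\le r\}}{r}.
\]
The big Lip and little lip functions of $f$ are
\[
\Lip f(x)=\limsup_{r\to0^+}M_f(x,r),\qquad \lip f(x)=\liminf_{r\to0^+}M_f(x,r).
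\]
Which functions arise in this way? The question is raised in \cite{BHMV}, and for metric spaces in \cite[Problem 2]{MW}. Its basic case concerns characteristic functions. A set $E\subset\R$ is called $\Lip 1$ (respectively $\lip 1$) if $\Lip f=\mathbf 1_E$ (respectively $\lip f=\mathbf 1_E$) for some continuous $f$.

These sets were introduced by Buczolich, Hanson, Maga and V\'ertesy \cite{BHMV}. Their main theorem says that $G_\delta$ sets of uniform density type (UDT) are $\Lip 1$. They also proved that $\Lip 1$ sets are weakly dense and $G_\delta$, and that these two properties do not suffice. (The density notions are recalled in Section \ref{secprel}.) In later papers they showed that every measurable set differs from a $\Lip 1$ set by a null set \cite{BHMVnull}, that the $\lip 1$ sets are the countable unions of closed, strongly one-sided dense sets \cite{BHMVlip}, and that UDT is strictly stronger than strong one-sided density, even for closed sets \cite{BHMVdens}. Recently W\'ojcicki \cite{W} solved the analogous problem on the line for a third quantity, the local Lipschitz derivative.

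For $\Lip 1$ sets there is an equivalent condition in \cite[Theorem 4.3]{BHMV}, the existence of a ternary decomposition. It amounts to specifying the sets on which $f'$ equals $1$, $0$ and $-1$. To characterize $\Lip 1$ sets is the first open problem listed in \cite{BHMV}; see also \cite{BHMVdens}. As far as we know it has remained open. We solve it by a condition which involves only the density of $E$ in intervals and the position of those intervals.

Intervals are always bounded and non-degenerate, $|A|$ is the Lebesgue measure of $A$, and $CI$ is the interval concentric with $I$ and $C$ times as long. For a family $\cI$ of intervals and $C\ge1$ let
\[
\Lambda_C(\cI)=\bigcap_{n=1}^\infty\ \bigcup\{CI: I\in\cI,\ |I|<1/n\}.
\]

\begin{definition}\label{defsd}
Let $A\subset\R$ be measurable. An interval $I$ is \emph{$(A,\eps)$-full} if $|I\setminus A|<\eps|I|$. We say that $A$ is \emph{stably dense on} a set $B\subset\R$ if for every $\eps\in(0,1)$ there is a family $\cI$ of open $(A,\eps)$-full intervals such that
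\[
\Lambda_C(\cI)=B\qquad\text{for every }C\ge1 .
\]
A measurable set $E$ is \emph{stably dense} if it is stably dense on $E$.
\end{definition}

Thus $E$ has to be the limsup set of intervals which it almost fills, and dilating these intervals must add no points to the limsup set.

In Section \ref{seceasy} we show that $\Lip 1$ sets are stably dense and give some criteria for stable density. Our main result, Theorem \ref{main}, states that \emph{a set is $\Lip 1$ if and only if it is stably dense}. We prove it in Section \ref{secmain} through the more general Theorem \ref{general}: a measurable function $g\colon\R\to[0,\infty]$ is of the form $\Lip f$ provided that $\{g\ge a\}$ is stably dense on $\{g\ge b\}$ whenever $0<a<b<\infty$.

Section \ref{secappl} contains applications. In particular, the uniformity assumption can be dropped from the main theorem of \cite{BHMV}, and a closed set is $\Lip 1$ if and only if it is weakly dense.

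Definition \ref{defsd} asks for the existence of a family of intervals, and one may hope for a condition which can be tested point by point. In Section \ref{secopt} we show that there is no such condition, and that the $\Lip 1$ property is not even coanalytic.

For sets, the picture is now
\begin{gather*}
G_\delta+\text{UDT}\ \Rightarrow\ G_\delta+\text{strongly one-sided dense}\ \Rightarrow\ \text{stably dense},\\
\text{stably dense}\ \Leftrightarrow\ \Lip 1\ \Rightarrow\ G_\delta+\text{weakly dense}.
\end{gather*}
None of the three one-way implications can be reversed; see \cite[Theorem 3.1]{BHMVdens}, the introduction of \cite{BHMVdens}, and \cite[Theorem 6.3]{BHMV}, respectively.

\section{Preliminary definitions and results}\label{secprel}

We write $\N=\{1,2,\dots\}$, and $d(S,T)$ for the distance between two sets or points, with $d(S,\emptyset)=\infty$. The following notions are from \cite{BHMV}.

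\begin{definition}
A measurable set $A$ is \emph{weakly dense} at $x$ if there are closed intervals $I_n\ni x$ with $|I_n|\to0$ and $|A\cap I_n|/|I_n|\to1$. It is \emph{strongly one-sided dense} at $x$ if
\[
\theta_A(x,r):=\frac{\max\{|A\cap(x-r,x)|,\ |A\cap(x,x+r)|\}}{r}\to1\qquad\text{as }r\to0^+ .
\]
If no point is named, the property is required at every point of $A$. Put
\[
A^{\gamma,\delta}=\{x:\theta_A(x,r)\ge\gamma\text{ for all }0<r\le\delta\}.
\]
The set $A$ has UDT if there are $\gamma_n\nearrow1$ and $\delta_n\searrow0$ such that each point of $A$ lies in infinitely many of the sets $A^{\gamma_n,\delta_n}$.
\end{definition}

The sets $A^{\gamma,\delta}$ are closed, because $\theta_A(\cdot,r)$ is continuous. UDT sets are clearly strongly one-sided dense.

We need some standard facts about a continuous function $f$. We have
\[
\Lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}.
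\]
For $t>0$ the set $\{\Lip f\ge t\}$ is $G_\delta$, being the intersection of the open sets
\[
\{x:\ |f(y)-f(x)|>(t-1/n)|y-x|\text{ for some $y$ with }0<|y-x|<1/n\}.
\]
If $\Lip f$ is locally bounded, then $f$ is locally Lipschitz and $|f'|=\Lip f$ almost everywhere (compare \cite[Lemma 2.2]{BHMV}), so
\begin{equation}\label{incr}
|f(v)-f(u)|\le\int_u^v\Lip f(t)\,dt\qquad(u<v).
\end{equation}

\begin{definition}
A family $\cI$ of intervals is \emph{thin} at $p$ if $p\notin\Lambda_C(\cI)$ for all $C\ge1$. Equivalently, for every $\eta>0$ all sufficiently short $I\in\cI$ satisfy $|I|\le\eta\,d(p,I)$.
\end{definition}

So $\Lambda_C(\cI)=B$ for all $C\ge 1$ if and only if every point of $B$ lies in arbitrarily short members of $\cI$ and $\cI$ is thin at every point outside $B$. If the intervals are open, then $B=\Lambda_1(\cI)$ is automatically $G_\delta$.

Thinness at $p$ passes to subfamilies and to finite unions. A family is thin at $p$ if it is locally finite at $p$. It is also thin at $p$ if its members satisfy $|I|\le d(p,I)^2$, since then $|I|\le|I|^{1/2}d(p,I)$.

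\begin{lemma}\label{glue}
Let $G_1\supset G_2\supset\cdots$ and $p\notin\bigcap_nG_n$. Suppose that each family $\cI_n$ is thin at $p$ and that $nI\subset G_n$ for all $I\in\cI_n$. Then $\bigcup_n\cI_n$ is thin at $p$.
\end{lemma}

\begin{proof}
Fix $C\ge1$. For all large $n$ we have $n\ge C$ and $p\notin G_n$, so $p\notin CI$ for every $I\in\cI_n$. The union of the finitely many remaining families is thin at $p$.
\end{proof}

\section{Some classes of stably dense sets}\label{seceasy}

We begin with the easy half of the characterization.

\begin{theorem}\label{nec}
Every $\Lip 1$ set is stably dense.
\end{theorem}

\begin{proof}
Suppose that $\Lip f=\mathbf 1_E$. Then $E$ is $G_\delta$, hence measurable. For $\eps\in(0,1)$ let
\[
\cI=\{(u,v):\ u<v,\ |f(v)-f(u)|>(1-\eps)(v-u)\}.
\]
By \eqref{incr} these intervals are $(E,\eps)$-full. Each $x\in E$ is an endpoint of arbitrarily short members of $\cI$. By continuity these remain in $\cI$ when enlarged slightly, so $x\in\Lambda_1(\cI)$.

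If $p\in CI$ and $I=(u,v)\in\cI$, then $u$ and $v$ are within $C|I|$ of $p$, and therefore $1-\eps<2C\,M_f(p,C|I|)$. When $p\notin E$ this fails for all sufficiently short $I$. Hence $\cI$ is thin at every $p\notin E$.
\end{proof}

In the next two proofs we write the $G_\delta$ set $B$ as $\bigcap_nG_n$, with $G_1\supset G_2\supset\cdots$ open.

\begin{proposition}\label{union}
If $B=\bigcup_nB_n$ is $G_\delta$ and $A$ is stably dense on each $B_n$, then $A$ is stably dense on $B$.
\end{proposition}

\begin{proof}
Given $\eps$, take a family for $B_n$ as in Definition \ref{defsd}, and let $\cI_n$ consist of those of its members $I$ for which $nI\subset G_n$. Since $G_n$ is open, each point of $B_n$ still lies in arbitrarily short members of $\cI_n$. By Lemma \ref{glue}, $\bigcup_n\cI_n$ is thin outside $B$.
\end{proof}

\begin{proposition}\label{fsigma}
Let $A$ be measurable and let $B$ be $G_\delta$. Suppose that for every $\eps\in(0,1)$ the set $B$ is contained in an $F_\sigma$ set each point of which lies in arbitrarily short open $(A,\eps)$-full intervals. Then $A$ is stably dense on $B$.
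\end{proposition}

\begin{proof}
Fix $\eps$ and write the $F_\sigma$ set as an increasing union of closed sets $H_n$. For fixed $n$, write $G_n$ as a union of compact intervals $W$ such that the intervals $2W$ lie in $G_n$ and form a family which is locally finite in $G_n$. Cover each compact set $H_n\cap W$ by finitely many open $(A,\eps)$-full intervals $I\subset2W$ with
\[
|I|<1/n,\qquad nI\subset G_n,\qquad |I|\le d(I,\R\setminus G_n)^2 .
\]
Let $\cI_n$ be the family of all these intervals. It is thin at the points of $G_n$ by local finiteness, and at all other points by the last inequality. Thus $\bigcup_n\cI_n$ is thin outside $B$ by Lemma \ref{glue}. Every point of $B$ is covered by $\cI_n$ for all large $n$.
\end{proof}

\begin{corollary}\label{crit}
A measurable set $A$ is stably dense on a $G_\delta$ set $B$ in each of the following cases:
\begin{enumerate}[(i)]
\item $B$ is also $F_\sigma$ and $A$ is weakly dense at every point of $B$;
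\item $A$ is strongly one-sided dense at every point of $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
A closed $(A,\eps)$-full interval lies in a slightly longer open one. So Proposition \ref{fsigma} applies, with the $F_\sigma$ set $B$ in case (i) and $\bigcup_mA^{1-\eps/2,\,1/m}$ in case (ii).
\end{proof}

\section{Stably dense sets are $\Lip 1$}\label{secmain}

We can now state our main result.

\begin{theorem}\label{main}
A set $E\subset\R$ is $\Lip 1$ if and only if it is stably dense.
\end{theorem}

Necessity is Theorem \ref{nec}. Sufficiency is the case $g=\mathbf 1_E$ of the next theorem. (For $b>1$ the set $\{\mathbf 1_E\ge b\}$ is empty, and one can take the empty family in Definition \ref{defsd}.)

\begin{theorem}\label{general}
Let $g\colon\R\to[0,\infty]$ be measurable, and suppose that $\{g\ge a\}$ is stably dense on $\{g\ge b\}$ whenever $0<a<b<\infty$. Then there is a continuous function $f\colon\R\to\R$ with $\Lip f=g$.
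\end{theorem}

We build $f$ by inserting zigzags into countably many intervals, called tiles, working from longer tiles to shorter ones. Two devices come from the proof of \cite[Theorem 5.6]{BHMV} and its continuation in \cite{BHMVnull}: zigzags made from the integral of a characteristic function, and perturbations bounded by the squared distance from a closed set. The new point is that the tiles may accumulate at points where $g$ is small, as long as they do so thinly.

Two lemmas are needed. The first refines the classical selection of a subcover of multiplicity two.

\begin{lemma}\label{tiling}
Suppose that $A$ is stably dense on $B$. Let $0<\eta<1$ and let $\delta\colon B\to(0,1)$ be any function. Then there is a family $\cJ$ of non-overlapping compact $(A,\eta)$-full intervals such that
\begin{enumerate}[(i)]
\item $\cJ$ covers $B$;
\item $\cJ$ is thin at every point of $\R$;
\item for each $J\in\cJ$ there is an $x\in B$ with $d(x,J)\le|J|<\delta(x)$.
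\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\eta/6$, and let $\cI$ be a family as in Definition \ref{defsd} with $\eps=\kappa$. For $x\in B$ choose $I_x\in\cI$ with $x\in I_x$ and $|I_x|<\delta(x)/2$. Let $h$ be the integer power of $2$ with $\kappa|I_x|/2<h\le\kappa|I_x|$, and let $I_x'$ be the smallest open interval containing $I_x$ with endpoints in $h\mathbb Z$. Then
\begin{equation}\label{round}
\overline{I'_x}\subset2I_x,\qquad |I'_x\setminus A|<3\kappa|I_x'| .
\end{equation}
Let $\cI'=\{I'_x:x\in B\}$ and let $V\supset B$ be its union. The members of $\cI'$ are shorter than $1$, and for each $r>0$ those of length at least $r$ have their endpoints in a fixed lattice. Hence a bounded set meets only finitely many members of length at least $r$. In particular, $\cI'$ is countable and each member is contained in a maximal one.

The maximal members cover $V$, and they form a locally finite family in $V$. Indeed, if $I$ is maximal and $(z-2r,z+2r)\subset I$, then any other maximal member meeting $(z-r,z+r)$ has length at least $r$. Enumerate the maximal members, and delete in turn each one which is covered by the others not yet deleted. Since each point lies in only finitely many of them, we are left with a cover $\mathcal M$ of $V$ in which no member is covered by the others.

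Of three intervals with a common point, one is covered by the other two. So no point lies in three members of $\mathcal M$. It follows that $I\in\mathcal M$ meets at most two other members, one through each endpoint, and that they meet $I$ in disjoint end segments. Split each overlap at its midpoint, and let $J(I)$ be the compact interval obtained from $\overline I$ by removing the outer half of each of these end segments. The intervals $J(I)$ do not overlap, they cover $V$, and $|J(I)|\ge|I|/2$. Let $\cJ=\{J(I):I\in\mathcal M\}$. Then (i) holds.

Let $J=J(I'_x)$. By \eqref{round}, $|J\setminus A|<6\kappa|J|=\eta|J|$. Also
\[
d(x,J)\le|I_x'|-|J|\le|J|\le2|I_x|<\delta(x),
\]
which gives (iii). Since $|I_x|\le2|J|$ and $CJ\subset(2C+2)I_x$, the family $\cJ$ inherits thinness outside $B$ from $\cI$. At the points of $B\subset V$ it is locally finite. This proves (ii).
\end{proof}

\begin{lemma}\label{zigzag}
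Let $a>0$ and $0<\eps<1$, let $J$ be a compact $(A,\eps^2/4)$-full interval, and let $h\colon\R\to\R$ be continuous. Then there is a continuous function $\tilde h$, equal to $h$ outside the interior of $J$, such that
\begin{enumerate}[(i)]
\item $|\tilde h-h|\le3a|J|$;
\item either $\tilde h=h$, or the restriction of $\tilde h$ to $J$ is $a$-Lipschitz and is locally constant off a compact subset of $A$;
\item every $x\in J$ lies in an interval $[u,v]\subset J$ with
\[
|\tilde h(v)-\tilde h(u)|\ge(1-\eps)\,a\max\{v-u,\ \eps|J|/4\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=[c_0,c_1]$ and $\Delta=(h(c_1)-h(c_0))/a$. If the oscillation of $h$ on $J$ is at least $2a|J|$, then for each $x\in J$ there is a $y\in J$ with $|h(y)-h(x)|\ge a|J|$, and we take $\tilde h=h$. If $|\Delta|\ge(1-\eps)|J|$, we take $\tilde h=h$ and $[u,v]=J$.

Suppose that neither case occurs. Choose a compact $K\subset A\cap J$ with $|J\setminus K|<\eps^2|J|/4$. Then $|\Delta|<|K|$, so there is a $z\in(c_0,c_1)$ such that the sets $K^+=K\cap[c_0,z]$ and $K^-=K\cap[z,c_1]$ satisfy $|K^+|-|K^-|=\Delta$. Define
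\[
\tilde h(y)=h(c_0)+a\int_{c_0}^y\bigl(\mathbf 1_{K^+}(t)-\mathbf 1_{K^-}(t)\bigr)\,dt\qquad(y\in J).
\]
This function agrees with $h$ at $c_0$ and $c_1$, and it satisfies (i) and (ii). Moreover,
\[
|K^\pm|\ge\frac{|K|-|\Delta|}2\ge\frac{\eps-\eps^2/4}{2}\,|J|\ge\frac{\eps|J|}4 .
\]
Thus, if $[u,v]$ is $[c_0,z]$ or $[z,c_1]$, then $v-u\ge\eps|J|/4$ and hence $|[u,v]\setminus K|\le\eps(v-u)$. Since $|\tilde h(v)-\tilde h(u)|=a|K\cap[u,v]|$, (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We may assume that $g$ is not identically zero. Put $E_t=\{g\ge t\}$. By hypothesis, $E_t$ is $G_\delta$ for every $t>0$.

\medskip
\noindent\emph{Step 1. The tiles.}
Choose a sequence of pairs $(a_n,b_n)$ of rationals with $0<a_n<b_n$ and $a_n\le n$, in which every pair of positive rationals $a<b$ occurs infinitely often. Write $\R\setminus E_{b_k}=\bigcup_nF_{k,n}$, where the sets $F_{k,n}$ are closed and increase with $n$, and put
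\[
F_n=\bigcup\{F_{k,n}:k\le n,\ b_k\le b_n\}.
\]
Then $F_n$ is closed and disjoint from $E_{b_n}$. Since each positive rational is some $b_k$,
\begin{equation}\label{Fn}
\text{if $g(p)<t\in\mathbb Q$, then $p\in F_n$ for all large $n$ with $b_n\ge t$.}
\end{equation}

We choose families $\cJ_1,\cJ_2,\dots$ recursively. The family $\cJ_n$ is given by Lemma \ref{tiling} with $A=E_{a_n}$, $B=E_{b_n}$ and $\eta=4^{-n-1}$. We take the function $\delta$ so small that every $J\in\cJ_n$ satisfies
\begin{equation}\label{small}
|J|\le4^{-n}\min\Bigl\{d(J,F_n)^2,\ \frac1{1+d(0,J)}\Bigr\}
\end{equation}
and
\begin{equation}\label{sep}
\min\{|J|,|J'|\}\le16^{-n}\max\{|J|,|J'|\}\quad\text{if $J$ meets $J'\in\cJ_k$, $k<n$.}
\end{equation}
Condition \eqref{small} can be achieved by Lemma \ref{tiling}(iii), as $F_n$ is closed and misses $B$. For \eqref{sep}, let $x\in B$. The earlier families are thin at $x$, so there is a $\rho>0$ such that their members with $|J'|<\rho$ satisfy $|J'|\le\frac12 16^{-n}d(x,J')$. Require that $\delta(x)\le16^{-n}\rho$. If $d(x,J)\le|J|<\delta(x)$ and $J$ meets $J'$, then $d(x,J')\le2|J|$. Hence $|J'|\le16^{-n}|J|$ when $|J'|<\rho$, and $|J|\le16^{-n}|J'|$ otherwise.

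Call the members of $\cJ_n$ \emph{tiles of rank $n$}, and put $a(J)=a_n$ for $J\in\cJ_n$. By \eqref{sep} each tile has only one rank. There are infinitely many tiles, since $E_{b_n}\ne\emptyset$ for infinitely many $n$. Tiles of equal rank do not overlap, so by \eqref{small} only finitely many tiles are longer than a given positive number. We can therefore list all tiles as $J_1,J_2,\dots$ with $|J_1|\ge|J_2|\ge\cdots$ and $|J_i|\to0$.

\medskip
\noindent\emph{Step 2. The function.}
Let $f_0=0$. If $J_i$ has rank $n$, let $f_i$ be the function given by Lemma \ref{zigzag} for $h=f_{i-1}$, $J=J_i$, $A=E_{a_n}$, $a=a_n$ and $\eps=2^{-n}$.

Denote by $\cT_i(y)$ the set of tiles $J_j$ with $j>i$ which contain $y$ in their interior. It contains at most one tile of each rank. Hence
\[
\sum_{j>i}|f_j(y)-f_{j-1}(y)|\le3\sum_{J\in\cT_i(y)}a(J)|J|\le3\sum_{n=1}^\infty n\min\{4^{-n},|J_{i+1}|\}.
\]
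The last sum does not depend on $y$ and tends to $0$ as $i\to\infty$. So $(f_i)$ converges uniformly to a continuous function $f$, and
\begin{equation}\label{tail}
|f(y)-f_i(y)|\le3\sum_{J\in\cT_i(y)}a(J)|J| .
\end{equation}
Below we use that $3\sum_{n\ge1}n4^{-n}=4/3<2$.

\medskip
\noindent\emph{Step 3. $\Lip f\ge g$.}
Let $0<a<b\le g(x)$ with $a,b$ rational. Take a large $n$ with $(a_n,b_n)=(a,b)$, and a tile $J_i$ of rank $n$ containing $x$. If $y\in J_i$ and $J\in\cT_i(y)$ has rank $k$, then $k\ne n$ and $|J|\le|J_i|$. By \eqref{sep},
\[
|J|\le16^{-\max\{k,n\}}|J_i|\le4^{-k}4^{-n}|J_i| .
\]
Thus \eqref{tail} gives $|f-f_i|\le2\cdot4^{-n}|J_i|$ on $J_i$.

Let $[u,v]\ni x$ be the interval from Lemma \ref{zigzag}(iii), and put $w=\max\{v-u,\,2^{-n-2}|J_i|\}$. Then
\[
|f(v)-f(u)|\ge(1-2^{-n})aw-4\cdot4^{-n}|J_i|\ge c_nw\ge c_n(v-u),
\]
where $c_n=(1-2^{-n})a-2^{4-n}>0$. By the triangle inequality, some $y\in\{u,v\}\setminus\{x\}$ satisfies $|f(y)-f(x)|\ge c_n|y-x|$, and $|y-x|\le4^{-n}$. As $n$ can be arbitrarily large, $\Lip f(x)\ge a$. This proves that $\Lip f\ge g$.

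\medskip
\noindent\emph{Step 4. $\Lip f\le g$.}
Let $g(p)<t$ with $t$ rational. Call a tile $J$ \emph{steep} if $a(J)>t$. By \eqref{Fn} and \eqref{small} there is an $n_0$ such that
\begin{equation}\label{steep}
|J|\le4^{-n}d(p,J)^2\quad\text{for every steep tile $J$ of rank $n>n_0$.}
\end{equation}
The families $\cJ_1,\dots,\cJ_{n_0}$ are thin at $p$, so the family of all steep tiles is thin at $p$. Fix $\eta>0$ and choose $i_0$ such that
\begin{equation}\label{far}
|J_i|\le\eta\,d(p,J_i)\quad\text{for every steep $J_i$ with $i>i_0$.}
\end{equation}

Suppose that $f_{i-1}$ is $t$-Lipschitz on an interval $W$. By Lemma \ref{zigzag}(ii), so is $f_i$, provided that $J_i$ is not steep or does not meet $W$. If $J_i$ is steep, then $p\notin E_{a(J_i)}$. In that case Lemma \ref{zigzag}(ii) shows that if $f_{i-1}$ is $t$-Lipschitz near $p$, then $f_i$ is $t$-Lipschitz on a possibly smaller neighbourhood of $p$. By induction, $f_{i_0}$ is $t$-Lipschitz on $[p-r_0,p+r_0]$ for some $r_0>0$.

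Now let $0<r<r_0$ and $W=[p-r,p+r]$. Let $i_1\ge i_0$ be the least index such that $|J_i|\le\eta r$ for all $i>i_1$. If $i_0<i\le i_1$, then $|J_i|>\eta r$, so by \eqref{far} the tile $J_i$ is not steep or does not meet $W$. Consequently $f_{i_1}$ is $t$-Lipschitz on $W$.

Let $y\in W$. The tiles in $\cT_{i_1}(y)$ have different ranks and a common point. By \eqref{sep} their lengths decrease at least geometrically with ratio $1/16$, so their total length is at most $2\eta r$. By \eqref{steep}, the steep tiles of rank greater than $n_0$ contribute at most $2r^2$ to the right side of \eqref{tail}. All other tiles have $a(J)\le M:=\max\{t,n_0\}$. Therefore $|f-f_{i_1}|\le6M\eta r+2r^2$ on $W$, and
\[
M_f(p,r)\le t+12M\eta+4r\qquad(0<r<r_0).
\]
The constant $M$ does not depend on $\eta$. Letting $r\to0$ and then $\eta\to0$, we get $\Lip f(p)\le t$. Hence $\Lip f\le g$.
\end{proof}

\section{Applications to $\Lip 1$ sets and big Lip functions}\label{secappl}

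Part (i) of the next theorem contains the main theorem of \cite{BHMV}. It is strictly stronger, since by \cite[Theorem 3.1]{BHMVdens} there is a closed, strongly one-sided dense set which is not UDT.

\begin{theorem}\label{sets}
\leavevmode
\begin{enumerate}[(i)]
\item Every strongly one-sided dense $G_\delta$ set is $\Lip 1$.
\item An $F_\sigma$ set is $\Lip 1$ if and only if it is weakly dense and $G_\delta$. In particular, a closed set is $\Lip 1$ if and only if it is weakly dense.
\item A countable union of $\Lip 1$ sets is $\Lip 1$ if and only if it is $G_\delta$. In particular, finite unions of $\Lip 1$ sets are $\Lip 1$.
\item Bi-Lipschitz homeomorphisms of $\R$ map $\Lip 1$ sets to $\Lip 1$ sets.
\end{enumerate}
\end{theorem}

\begin{proof}
Stably dense sets are clearly weakly dense and $G_\delta$. By Theorem \ref{main}, parts (i) and (ii) now follow from Corollary \ref{crit}, and part (iii) from Proposition \ref{union}. An $L$-bi-Lipschitz homeomorphism changes the ratios $|I\setminus E|/|I|$ and $|I|/d(p,I)$ by a factor of at most $L^2$. So it preserves stable density, which gives (iv).
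\end{proof}

We turn to functions. Call $g\colon\R\to[0,\infty]$ a \emph{big Lip function} if $g=\Lip f$ for some continuous $f$.

\begin{theorem}\label{functions}
Let $g\colon\R\to[0,\infty]$ be measurable.
\begin{enumerate}[(i)]
\item If $\{g\ge t\}$ is $\Lip 1$ for every $t>0$, then $g$ is a big Lip function.
\item Suppose that $\{g>t\}$ is strongly one-sided dense for every $t>0$, as happens when $g$ is approximately lower semicontinuous. Then $g$ is a big Lip function if and only if $\{g\ge t\}$ is $G_\delta$ for every $t>0$. In particular, every lower semicontinuous $g$ is a big Lip function.
\item Suppose that $g$ is finite and upper semicontinuous. Then $g$ is a big Lip function if and only if
\begin{equation}\label{avg}
g(x)=\limsup_{I\ni x,\ |I|\to0}\frac1{|I|}\int_Ig(t)\,dt\qquad\text{for every }x\in\R .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (ii) was noted in Section \ref{secprel}. In (iii) the function $g$ is locally bounded. So if $g=\Lip f$, then \eqref{incr} gives the inequality $\le$ in \eqref{avg}, and upper semicontinuity gives the inequality $\ge$.

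For sufficiency we check the hypothesis of Theorem \ref{general}. Let $0<a<b$, $A=\{g\ge a\}$ and $B=\{g\ge b\}$. In (i), $B$ is stably dense and $A\supset B$, so $A$ is stably dense on $B$. In (ii) we have $B\subset\{g>a\}\subset A$, and Corollary \ref{crit}(ii) applies.

In (iii) the set $B$ is closed. Given $x\in B$, take closed intervals $I_n\ni x$ with $|I_n|\to0$ on which the averages of $g$ tend to $g(x)$. The numbers $s_n=\sup_{I_n}g\ge b$ also tend to $g(x)$, so
\[
(b-a)\,|I_n\setminus A|\le\int_{I_n}(s_n-g(t))\,dt=o(|I_n|).
\]
Thus $A$ is weakly dense at $x$, and Corollary \ref{crit}(i) applies.
\end{proof}

\section{No pointwise or coanalytic condition characterizes $\Lip 1$ sets}\label{secopt}

Let $\Sigma$ be the set of finite sequences of positive integers. For $s\in\Sigma$ let $n(s)$ be its length and let $sj$ be $s$ followed by $j$. We call $s$ the parent of $sj$. A \emph{tree} is a subset of $\Sigma$ closed under taking initial segments, and the trees form a compact subspace $\Tr$ of $\{0,1\}^\Sigma$. The set of trees with an infinite branch is complete analytic, and therefore not coanalytic \cite[Theorem 27.1]{Ke}.

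\begin{theorem}\label{complex}
There are an open set $U\subset\R$ and a $G_\delta$ set $\mathcal E\subset\Tr\times\R$ whose sections $\mathcal E_T=\{x:(T,x)\in\mathcal E\}$ have the following properties:
\begin{enumerate}[(i)]
\item every $\mathcal E_T$ is a weakly dense $G_\delta$ set which differs from $U$ by a null set;
\item $\mathcal E_T$ is $\Lip 1$ if and only if $T$ has an infinite branch.
\end{enumerate}
In particular, $\{T:\mathcal E_T\text{ is }\Lip 1\}$ is not coanalytic.
\end{theorem}

Consequently the $\Lip 1$ property cannot be expressed, even for these sets, by requiring a Borel condition to hold for all points, all sequences of intervals or all closed sets. In this sense the existential quantifier in Definition \ref{defsd} is unavoidable.

Our construction is modelled on the example in \cite[Theorem 6.3]{BHMV}, but uses infinite branching. Put $p_\emptyset=0$ and $\ell_\emptyset=1$, and for $s\in\Sigma$ and $j\in\N$ let
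\[
\lambda_s=4^{-n(s)}\ell_s,\qquad \ell_{sj}=4^{-j}\lambda_s^2,\qquad p_{sj}=p_s+\ell_{sj},\qquad I_s=[p_s,p_s+\ell_s].
\]
The intervals $I_{sj}$, $j\in\N$, are pairwise disjoint, lie in $(p_s,p_s+\lambda_s/2]$ and accumulate only at $p_s$. Their total length is at most $\ell_s/3$, so $\sum_s\ell_s<\infty$. For $\alpha\in\N^\N$ let $x_\alpha$ be the common point of the intervals $I_s$, where $s$ runs through the initial segments of $\alpha$. Set
\[
U=\bigcup_{s\in\Sigma}(p_s+\lambda_s,\,p_s+\ell_s),\qquad X=\{x_\alpha:\alpha\in\N^\N\},\qquad K=X\cup\{p_s:s\in\Sigma\}.
\]
Then $K$ is a compact null set disjoint from $U$, and no $p_s$ belongs to $X$. We record three properties.
\begin{enumerate}[(a)]
\item Every point of $(K\cup U)\setminus I_s$ is at distance at least $\ell_s/2$ from $I_s$.
\item $|I_s\setminus U|\le4^{-n(s)}|I_s|$.
\item If $0<|y-p_s|\le\lambda_s$, then $U$ occupies at most $2/3$ of the interval between $p_s$ and $y$. For $s=\emptyset$ this holds for all $y\ne p_\emptyset$.
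\end{enumerate}
Properties (a) and (b) are immediate from the definitions. For $y<p_s$, (c) follows from (a). For $y>p_s$, the proportion of $[p_s,y]$ covered by $\bigcup_jI_{sj}$ is largest when $y=p_s+2\ell_{sj}$ for some $j$, and then it equals $2/3$.

By (a), the map $\alpha\mapsto x_\alpha$ is a homeomorphism of $\N^\N$ onto $X$, which is a $G_\delta$ set. For $N\subset\N^\N$ put
\[
X_N=\{x_\alpha:\alpha\in N\},\qquad E(N)=U\cup X_N .
\]
By (b), $E(N)$ is weakly dense. It is $G_\delta$ whenever $N$ is.

\begin{lemma}\label{bad}
The set $U\cup X=E(\N^\N)$ is not $\Lip 1$.
\end{lemma}

\begin{proof}
Suppose that $\Lip f=\mathbf 1_{U\cup X}$. The function
\[
m(x)=\sup_{y\ne x}\frac{|f(y)-f(x)|}{|y-x|}\le1
\]
is lower semicontinuous, and $m(p_\emptyset)\le2/3$ by (c) and \eqref{incr}. We claim that if $m(p_s)<3/4$, then $m(p_{sj})<3/4$ for all large $j$.

Write $p=p_s$, $q=p_{sj}$ and $r=q-p=\ell_{sj}$. Then $\lambda_{sj}=cr$, where $c=4^{-n(s)-1}$ does not depend on $j$. Consider $D=|f(y)-f(q)|/|y-q|$ for $y\ne q$.
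\begin{itemize}
\item If $|y-q|\le cr$, then $D\le2/3$ by (c) and \eqref{incr}.
\item If $cr<|y-q|<\sqrt r$, we use that $f'(p)=0$, because $p\notin U\cup X$. It gives
\[
|f(y)-f(q)|\le|f(y)-f(p)|+|f(q)-f(p)|\le o(1)\,(|y-q|+2r).
\]
So $D\le o(1)(1+2/c)$, uniformly in $y$, as $j\to\infty$.
\item If $|y-q|\ge\sqrt r$, then $|f(y)-f(q)|\le m(p)(|y-q|+2r)$, so $D\le m(p)+2\sqrt r$.
\end{itemize}
The claim follows. Using it repeatedly, we find an $\alpha$ such that $m(p_s)<3/4$ for every initial segment $s$ of $\alpha$. These points $p_s$ tend to $x_\alpha$. Hence $\Lip f(x_\alpha)\le m(x_\alpha)\le3/4$, although $x_\alpha\in X$. This is a contradiction.
\end{proof}

\begin{lemma}\label{good}
Let $N\subset\N^\N$ be $G_\delta$. Suppose that there is a $\beta\in\N^\N$ such that every $\alpha\in N$ satisfies $\alpha(n)\le\beta(n)$ for infinitely many $n$. Then $E(N)$ is $\Lip 1$.
\end{lemma}

\begin{proof}
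The open set $U$ is stably dense by Corollary \ref{crit}. In view of Proposition \ref{union} and Theorem \ref{main}, it is enough to show that $U$ is stably dense on $X_N$.

Fix $\eps\in(0,1)$ and $L>2/\eps$, and put
\[
Q_s=\bigl(p_s-\lambda_s,\ p_s+(L-1)\lambda_s\bigr).
\]
Then $Q_s\supset K\cap I_s$. If $4^{n(s)}\ge L$, then $|Q_s\setminus U|\le2\lambda_s$, so $Q_s$ is $(U,\eps)$-full.

Let $S$ be the set of those $s$ with $4^{n(s)}\ge L$ whose last term is at most $\beta(n(s))$. Write $N=\bigcap_kO_k$ with $O_1\supset O_2\supset\cdots$ open. Among the $s\in S$ such that $n(s)\ge k$ and all infinite extensions of $s$ lie in $O_k$, take those which are minimal with respect to extension. Call this set $S_k$, and let
\[
\cI=\Bigl\{Q_s:s\in\bigcup_kS_k\Bigr\}.
\]
Every $\alpha\in N$ has an initial segment in each $S_k$. Therefore $X_N\subset\Lambda_1(\cI)$.

Now let $z\in\Lambda_C(\cI)$. There is an infinite set $Z\subset\bigcup_kS_k$ such that
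\begin{equation}\label{near}
|z-p_s|\le CL\lambda_s\qquad(s\in Z).
\end{equation}
As $\sum_s\lambda_s<\infty$ and $K$ is closed, $z\in K$.

Suppose that infinitely many $s\in Z$ have the same length. A sequence is the parent of only finitely many members of $S$, so these $s$ have infinitely many different parents $t$. By \eqref{near}, all but finitely many of these parents satisfy $d(z,I_t)\le CL\ell_t^2<\ell_t/2$, and then $z\in I_t$ by (a). This is impossible, since the intervals $I_t$ are disjoint.

Thus $n(s)\to\infty$ along $Z$. For all but finitely many $s\in Z$, \eqref{near} gives $d(z,I_s)\le CL4^{-n(s)}\ell_s<\ell_s/2$, and so $z\in I_s$. It follows that $z=x_\alpha$ for an $\alpha$ with infinitely many initial segments in $\bigcup_kS_k$. Each $S_k$ contains at most one of them. Hence $\alpha\in O_k$ for infinitely many $k$, that is, $z\in X_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
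Let $N_T$ be the set of those $\alpha\in\N^\N$ for which $\sup_n(\beta(n)-\alpha(n))=\infty$ for every infinite branch $\beta$ of $T$. Put $\mathcal E_T=E(N_T)$.

By K\"onig's lemma, $\alpha\notin N_T$ if and only if there is a $k\in\N$ with the following property: for every $n$, some $s\in T$ of length $n$ satisfies $s(i)\le\alpha(i)+k$ for all $i\le n$. For fixed $k$ this is a closed condition on $(T,\alpha)$. Hence $\{(T,\alpha):\alpha\in N_T\}$ is $G_\delta$, and so is $\mathcal E$. Property (i) is now clear.

If $T$ has no infinite branch, then $N_T=\N^\N$, and $\mathcal E_T$ is not $\Lip 1$ by Lemma \ref{bad}. If $\beta$ is an infinite branch of $T$, then Lemma \ref{good} applies with this $\beta$, and $\mathcal E_T$ is $\Lip 1$.
\end{proof}

The same example rules out all pointwise density conditions, whether they are Borel or not. The characterization of monotone $\Lip 1$ sets in \cite[Theorem 3.1]{BHMV} is a condition of this kind.

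\begin{corollary}
It is impossible to assign to each measurable set $A$ two sets $P(A),P'(A)\subset\R$, unchanged when $A$ is modified on a null set, in such a way that a $G_\delta$ set $E$ is $\Lip 1$ exactly when $E\subset P(E)$ and $\R\setminus E\subset P'(E)$.
\end{corollary}

\begin{proof}
By Lemma \ref{good}, the set $U$ and all the sets $U\cup\{x_\alpha\}$ are $\Lip 1$. Such an assignment would therefore satisfy $U\cup X\subset P(U)$ and $\R\setminus U\subset P'(U)$. Since $|X|=0$, the set $U\cup X$ would be $\Lip 1$, contrary to Lemma \ref{bad}.
\end{proof}

\begin{remark}
In Definition \ref{defsd} it is essential that one family serves for all $C$. Given $\eps$ and $C$, take the intervals $Q_s$ with $4^{n(s)}>2CL$, together with all open intervals $I$ such that $CI\subset U$. They are $(U,\eps)$-full, and by (a) this family $\cI$ satisfies $\Lambda_1(\cI)=\Lambda_C(\cI)=U\cup X$. Yet $U\cup X$ is not $\Lip 1$.
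\end{remark}

\section{Open problems}

Our results leave the following questions unanswered.

\begin{itemize}
\item Characterize all big Lip functions on $\R$. The hypothesis of Theorem \ref{general} is necessary for characteristic functions, but not in general. For example, let $A$ be a union of disjoint compact intervals which accumulate only at $0$, with density $1/2$ at $0$, and let $f(x)=2\int_0^x\mathbf 1_A(t)\,dt$. Then $\Lip f(0)=1$, but $\{\Lip f\ge1/2\}$ is not weakly dense at $0$.

\item Characterize $\Lip 1$ sets in $\R^d$ for $d\ge2$. Lemmas \ref{tiling} and \ref{zigzag} are one-dimensional.

\item Determine the exact descriptive complexity of the $\Lip 1$ property in the codes for $G_\delta$ sets. Theorem \ref{complex} gives only a lower bound.
\end{itemize}

\end{document}
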